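\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Real spectrum of PT-symmetric cubic matrix oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\tr{\operatorname{tr}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\diag{\operatorname{diag}}
\begin{document}
\maketitle
\begin{abstract}
We consider the Schr\"odinger operator with potential $\tr(X^2+igX^3)$ on the
space of real symmetric or Hermitian $N\times N$ matrices. We prove that the
whole spectrum is real and the eigenfunctions are complete whenever $g^2N$ is
less than an absolute constant. This extends the theorem conjectured by Bessis
and Zinn-Justin to coupled systems with arbitrarily many degrees of freedom.
The proof constructs an inner product in which the operator is symmetric.
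For the operator $-d^2/dx^2+ix^3$ itself we find such an inner product in closed
form: its kernel is an elementary function.

MSC: 81Q12, 35P05, 47B50, 34L40.

Keywords: PT-symmetry, cubic oscillator, metric operator, matrix quantum
mechanics, Calogero systems, positive definite kernels.
\end{abstract}

\noindent
{\bf 1. Introduction.}
\vspace{.1in}

The theory of PT-symmetric operators grew out of one example. Bessis and
Zinn-Justin, motivated by the field theory with interaction $i\phi^3$,
conjectured that $-d^2/dx^2+ix^3$ has real spectrum in $L^2(\R)$.
Bender and Boettcher \cite{BB} placed this operator in the family with potentials
$x^2(ix)^\varepsilon$, and drew attention to the symmetry
$V(-x)=\overline{V(x)}$. The conjecture was proved by Dorey, Dunning and Tateo
\cite{DDT}. Shin \cite{Shin} extended it to a class of polynomial potentials
which includes
\begin{equation}\label{one}
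H=-\frac{d^2}{dx^2}+ix^3+ihx,\qquad h\geq 0;
\end{equation}
see \cite{Ramond} for recent work. The symmetry alone does not explain these
results: Eremenko and Gabrielov \cite{EG} showed that for $-1<\varepsilon<0$ only
finitely many eigenvalues are real.

The proofs in \cite{DDT,Shin} locate the zeros of entire functions built from
solutions of an ordinary differential equation. They leave open two questions
on which the physical meaning of the subject depends.

The first is to find the inner product which makes $H$ symmetric. Following
\cite{SGH}, we call a bounded self-adjoint operator $\Theta$ a {\em metric} for
$H$ if $(\Theta\psi,\psi)>0$ for $\psi\neq0$, and
\begin{equation}\label{metric}
(\Theta H\varphi,\psi)=(\Theta\varphi,H\psi)
\end{equation}
for all $\varphi,\psi$ in the domain of $H$. For the potential $-x^4$ an equivalent
self-adjoint problem is known explicitly \cite{BG}. For the cubic potential the
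metric has been computed as a formal series in the coupling constant
\cite{BBJ,Mo}. Siegl and Krej\v{c}i\v{r}\'{\i}k \cite{SK} deduced the existence of a
metric for $ix^3$ from the reality of the spectrum and completeness of the
eigenfunctions, and proved that no metric has a bounded inverse.

The second question is whether the phenomenon survives with more than one degree
of freedom. Low eigenvalues of coupled cubic oscillators were found numerically
to be real in \cite{BDMS}, and Bender and Weir \cite{BW} conjectured that several such
systems have real spectrum at small coupling. Perturbation theory cannot prove a
statement of this kind. It controls finitely many eigenvalues at a time, while
arbitrarily high levels may collide and leave the real line; the criteria in
\cite{CGS} concern bounded perturbations.

We answer the first question for (\ref{one}), and give a positive answer to the
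second for matrix oscillators. Let $\V$ be the space of real symmetric, or of
complex Hermitian, $N\times N$ matrices, with the scalar product $\tr XY$ and the
corresponding Laplacian $\Delta$. We consider in $L^2(\V)$ the operator
\begin{equation}\label{many}
H=-\Delta+\tr\left(X^2+igX^3\right),\qquad g\in\R .
\end{equation}
Both (\ref{one}) and (\ref{many}) are defined as closures from $C_0^\infty$, and
they have compact resolvents. For real symmetric $2\times2$ matrices, (\ref{many})
is the operator in $\R^3$ with potential
$$x^2+y^2+z^2+\frac{ig}{\sqrt2}\left(x^3+3xy^2+3xz^2\right).$$
When $N\geq2$ and $g\neq0$, no choice of Cartesian coordinates splits (\ref{many})
into one-dimensional operators, because the Hessians of $\tr X^3$ at different points
do not commute. On functions of a Hermitian matrix which are invariant under
conjugation, the problem reduces to non-interacting fermions \cite{BIPZ}, and
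this was used for PT-symmetric potentials in \cite{MO}. On the rest of $L^2(\V)$ the
eigenvalues of $X$ interact.

We prove two theorems.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em For every $h\geq0$, the integral operator with the kernel
\begin{equation}\label{theta}
\Theta(x,y)=\frac{1}{\sqrt t}\exp\left(\frac25\,t^{5/2}-(xy+h)\sqrt t\right),
\qquad t=i(y-x),
\end{equation}
is a metric for the operator (\ref{one}). The principal branches are used.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em There is an absolute constant $c>0$ such that for every $N$
and every real $g$ with $g^2N\leq c$ the operator (\ref{many}) has a metric.
All its eigenvalues are positive, it has no Jordan blocks, and its eigenfunctions
are complete in $L^2(\V)$.}
\vspace{.1in}

We know of no earlier closed formula for a metric of (\ref{one}). Nor do we know
an earlier proof that the entire spectrum is real for a system of coupled
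oscillators with imaginary cubic interaction which does not reduce to ordinary
differential equations. No previous reality theorem is used, so Theorem~1 also
gives a short new proof of the conjecture of Bessis and Zinn-Justin.
Theorem~2 applies in particular to Calogero systems in a cubic potential, see
Remark~2.

Here is the plan. Equation (\ref{metric}) is a wave equation for the kernel of
$\Theta$, as observed in \cite{Mo}. In section 2 we write an elementary solution of
this equation for all $N$, and expand its exponent in a series with positive
coefficients. For $N=1$ this expansion shows directly that the kernel is positive
definite. For general $N$ we use the second branch of the same solution as
the weight in a space of holomorphic functions of a matrix. To avoid boundary terms,
part of the domain of integration has to be bent into the complex region, where
positivity is lost. We show that this part contributes at most half as much as
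the rest.

Kernels which commute with differential operators of Heun type are classical
objects, see \cite{KS,KO}. The idea of obtaining a commuting kernel from the
generating function of a B\"acklund transformation is due to Pasquier and Gaudin
\cite{PG}; for classical cubic oscillators such generating functions appear in
\cite{HKR}. What we add is the positivity, and its use for matrices.

Our argument for $N\geq2$ does not reach large $g$, nor the homogeneous potential
$i\tr X^3$.
\vspace{.1in}

\noindent
{\bf 2. Auxiliary kernels.}
\vspace{.1in}

We use the following result \cite{Kato}, \cite[Ch.~VII, \S2]{EE}.
\vspace{.1in}

\noindent
{\bf Kato's theorem.} {\em Let $U$ be a continuous function in $\R^n$ with
$\Rea U\geq0$. Then the closure $H$ of $-\Delta+U$, defined on $C_0^\infty$, is
maximal accretive, and $H^*$ is the closure of $-\Delta+\overline U$.}
\vspace{.1in}

\noindent
{\em Comments.} Thus $R=(H+1)^{-1}$ exists for our operators, and it is enough to
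verify (\ref{metric}) on $C_0^\infty$. For (\ref{many}), $R$ is compact because
$\Rea(H\psi,\psi)$ is the form of a harmonic oscillator. For (\ref{one}) we have
$\Rea(H\psi,\psi)=\|\psi'\|^2$, and $\Ima(H\psi,\psi\arctan x)$ then controls
$\int|x|^3|\psi|^2dx$, so $R$ is compact again. In both cases the eigenvalues have
positive real parts.

The next lemma is a standard fact about symmetrizable operators \cite{Lax}.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em If (\ref{one}) or (\ref{many}) has a metric, then its
eigenvalues are real, it has no Jordan blocks, and its eigenfunctions are complete.}
\vspace{.1in}

{\em Proof.} Put $\langle\varphi,\psi\rangle=(\Theta\varphi,\psi)$. If $H\psi=E\psi$
with $\psi\neq0$, then (\ref{metric}) gives $E=\overline E$. If moreover
$\psi=(H-E)\varphi$, then
$\langle\psi,\psi\rangle=\langle\varphi,(H-E)\psi\rangle=0$, which is impossible.

Suppose that $\psi\neq0$ is orthogonal to all eigenfunctions of $H^*$. Then all
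Riesz projections of $H$ annihilate $\psi$, so $(1-zR)^{-1}\psi$ is entire and
$\|R^m\psi\|^{1/m}\to0$. But $R$ is injective and symmetric with respect to
$\langle\cdot,\cdot\rangle$. So the sequence $\langle R^m\psi,R^m\psi\rangle$ is
positive and, by the Cauchy--Schwarz inequality, logarithmically convex. Hence it
is bounded below by a geometric progression, a contradiction. The eigenfunctions of
$H$ are the complex conjugates of those of $H^*$, and Lemma~1 follows.
\vspace{.1in}

Let $n=\dim\V$. For a matrix $Z$ in the complexification $\V+i\V$ we write
$\Rea Z=(Z+Z^*)/2$, $\Ima Z=(Z-Z^*)/(2i)$ and $|Z|^2=\tr ZZ^*$. Gradients and
divergences refer to the bilinear form $Z\cdot W=\tr ZW$. We put
$$\Omega=\{Z:\Rea Z>0\},\qquad V(z)=z^3-hz,\qquad L=\Delta-\tr V(Z),$$
where $L$ acts on holomorphic functions of $Z$. For two matrices $Z,W$ and a number
$u\geq0$ we use the variables
$$T=Z+W,\qquad D=Z-W,\qquad K^2=T+u,$$
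and the polynomials
\begin{equation}\label{S}
q_u(k)=\frac3{20}k^5-\frac u2k^3+\left(\frac34u^2-h\right)k,\qquad
S_u=\tr\left(\frac14KD^2+q_u(K)\right).
\end{equation}
Notice that $q_u'(k)=V'\left((k^2-u)/2\right)$.

Let $J(K)$ be the Jacobian of the map $K\mapsto K^2$. It is a product of $n$ factors
$k_i+k_j$, where $k_j$ are the eigenvalues of $K$. When $\Rea(T+u)>0$ we take for $K$
the principal square root, and define
$$G_u(Z,W)=e^{S_u}/J(K).$$
The homogeneous part of the exponent is
$$P(Z,W)=\tr\left(\frac3{20}T^{5/2}+\frac14T^{1/2}D^2\right).$$

\noindent
{\bf Theorem 3.} {\em Let $Z,W\in\Omega$.

(a) $L_ZG_u=L_WG_u$.

(b) The function
$\Sigma(Z,W)=P(Z,W)-\frac25\tr Z^{5/2}-\frac25\tr W^{5/2}$
has the expansion
\begin{equation}\label{exp}
\Sigma(Z,W)=\frac1\pi\int_0^\infty\sum_{m=2}^\infty\left(1-\frac1m\right)
\tr\left((ba)^m\right)\xi^{3/2}d\xi,
\end{equation}
where $a=Z(Z+\xi)^{-1}$ and $b=W(W+\xi)^{-1}$.

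(c) The function $\sigma(Z)=\sqrt{\Sigma(Z,Z^*)}$ lies between two positive multiples
of $|Z|^{5/4}$, and
\begin{equation}\label{dia}
2\Rea P(Z,W)\leq P(Z,Z^*)+P(W,W^*)-\left(\sigma(Z)-\sigma(W)\right)^2.
\end{equation}}

{\em Proof.} We have $\Delta_Z-\Delta_W=4\nabla_T\cdot\nabla_D$. Differentiation of
(\ref{S}) gives
\begin{equation}\label{gD}
4\nabla_DS_u=KD+DK,
\end{equation}
\begin{equation}\label{gK}
D\cdot\nabla_KS_u=\tr\left(\frac14D^3+\frac34T^2D-hD\right)=\tr V(Z)-\tr V(W).
\end{equation}
The vector field $KD+DK$ in the $T$-space is the image of the constant field $D$ in
the $K$-space. By the rule of change of variables in a divergence,
$$4\dv_T\nabla_DG_u=\dv_T\left(\frac{e^{S_u}}{J}(KD+DK)\right)
=\frac1J\dv_K\left(e^{S_u}D\right)=G_u\,D\cdot\nabla_KS_u.$$
Together with (\ref{gK}) this proves (a).
\vspace{.1in}

{\em Expansion of the exponent.} Since $D^2=T^2-2(ZW+WZ)$, and
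$\tr T^{1/2}[Z,W]=\tr T^{1/2}[Z,T]=0$, we have
\begin{equation}\label{P}
P(Z,W)=\tr\left(\frac25T^{5/2}-ZT^{1/2}W\right).
\end{equation}
The operator norms of $a$ and $b$ are less than $1$, because $|Zv|<|(Z+\xi)v|$ for
vectors $v\neq0$. From
$$1-ba=\xi(W+\xi)^{-1}(T+\xi)(Z+\xi)^{-1}$$
we obtain
$$\tr\, ba(1-ba)^{-1}=\xi^{-1}\tr Z(T+\xi)^{-1}W,$$
$$\tr\log(1-ba)=\tr\left(\log(1+T/\xi)-\log(1+Z/\xi)-\log(1+W/\xi)\right).$$
In the second formula the branches agree, since both sides are continuous in $\xi$
and tend to $0$ at infinity. The sum of the two left hand sides is the series in
(\ref{exp}). Now we apply the formulas
$$-x^{1/2}=\frac1\pi\int_0^\infty\left(\frac1{\xi(x+\xi)}-\frac1{\xi^2}\right)\xi^{3/2}d\xi,$$
$$\frac25x^{5/2}=\frac1\pi\int_0^\infty
\left(\log\left(1+\frac x\xi\right)-\frac x\xi+\frac{x^2}{2\xi^2}\right)\xi^{3/2}d\xi,$$
the first one to $T^{1/2}$ in (\ref{P}), and the second to $T^{5/2}$, $Z^{5/2}$ and
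$W^{5/2}$. The terms with $\xi^{-1}$ and $\xi^{-2}$ in the parentheses cancel, because
$T=Z+W$ and $\tr(T^2-Z^2-W^2)=2\tr ZW$. This proves (b).
\vspace{.1in}

{\em Estimate of the exponent.} When $W=Z^*$ we have $b=a^*$, and all terms in
(\ref{exp}) are non-negative. The term with $m=2$ and the inequality
$\|a\|\geq\|Z\|/(\|Z\|+\xi)$ give the lower estimate of $\sigma$. The upper estimate
is clear from the definition of $\Sigma$. By H\"older's inequality for Schatten norms,
$$\left|\tr\left((ba)^m\right)\right|^2\leq
\tr\left((a^*a)^m\right)\tr\left((b^*b)^m\right).$$
So (\ref{exp}) and the Cauchy--Schwarz inequality imply
$|\Sigma(Z,W)|\leq\sigma(Z)\sigma(W)$. Since
$P(Z,Z^*)=\sigma(Z)^2+\frac45\Rea\tr Z^{5/2}$, we obtain (\ref{dia}).
Theorem~3 is proved.
\vspace{.2in}

\noindent
{\bf 3. Problem of rank 1. Proof of Theorem 1.}
\vspace{.1in}

The exponent in (\ref{theta}) equals
$$\frac3{20}t^{5/2}-\left(\frac{(x+y)^2}4+h\right)\sqrt t,$$
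and $\arg t=\pm\pi/2$. Therefore
$$|\Theta(x,y)|\leq|x-y|^{-1/2}\exp\left(-\frac{3}{20\sqrt2}|x-y|^{5/2}\right),$$
so the operator $\Theta$ is bounded. It is self-adjoint since
$\Theta(y,x)=\overline{\Theta(x,y)}$.

For $\delta>0$ we put
$$\Theta_\delta(x,y)=2G_0(Z,W),\qquad Z=\delta-ix,\quad W=\delta+iy.$$
By (\ref{P}), $\Theta_\delta\to\Theta$ in $L^1_{\rm loc}(\R^2)$ as $\delta\to0$.
At the same time the coefficients of $L_W$ tend to those of $H$, acting in $y$, and
the coefficients of $L_Z$ tend to those of $H^*$, acting in $x$. So Theorem~3(a) gives
$H_y\Theta=H^*_x\Theta$ in the sense of distributions. This is (\ref{metric}) for
$\varphi,\psi\in C_0^\infty$.

To prove positivity we factor the kernel:
$$\Theta_\delta=e^{\frac25Z^{5/2}}\,e^{\frac25W^{5/2}}\cdot
\frac{e^{-h\sqrt T}}{\sqrt T}\cdot e^{\Sigma(Z,W)}.$$
The middle factor is a Laplace transform:
$$\frac{e^{-h\sqrt T}}{\sqrt T}=\int_0^\infty e^{-\xi Z}e^{-\xi W}w(\xi)d\xi,\qquad
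w(\xi)=\frac{e^{-h^2/(4\xi)}}{\sqrt{\pi\xi}}>0.$$
By (\ref{exp}), $\Sigma$ is a superposition, with positive coefficients, of the
kernels $a^mb^m$, each of which has the form $\overline{p(x)}p(y)$. So $\Sigma$ is
positive semi-definite. By Schur's theorem on products of kernels, so are
$e^\Sigma-1$ and its product with the other factors. Thus replacing $e^\Sigma$ by $1$
can only decrease the quadratic form. Letting $\delta\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{low}
(\Theta\psi,\psi)\geq\int_0^\infty
\left|\int_{-\infty}^\infty e^{-i\xi y+\frac25(iy)^{5/2}}\psi(y)dy\right|^2w(\xi)d\xi
\end{equation}
for $\psi\in C_0^\infty$. As
$|\exp(\frac25(iy)^{5/2})|=\exp(-\frac{\sqrt2}5|y|^{5/2})$, inequality (\ref{low}) extends
to all $\psi\in L^2$, again by Fatou's lemma, and the inner integral is an entire
function of $\xi$. It can vanish for all $\xi>0$ only if $\psi=0$.
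This proves Theorem~1.
\vspace{.1in}

\noindent
{\em Remark 1.} The case $h=0$ of the expansion (\ref{exp}) can be replaced, for
$N=1$, by one differentiation:
$$\frac{\partial^2}{\partial z\,\partial w}
\left(\frac25(z+w)^{5/2}-zw\sqrt{z+w}\right)=\frac{zw}{4(z+w)^{3/2}},$$
and the right hand side is a positive definite kernel on the right half-plane.
For matrices $\tr((ba)^m)$ is not a positive definite kernel, and a different argument is needed.
\vspace{.2in}

\noindent
{\bf 4. Problem of rank $N$. Proof of Theorem 2.}
\vspace{.1in}

We may assume that $g>0$. Define $h,\alpha,\kappa$ by
$$g^2=(3h)^{-5/4},\qquad\alpha=\sqrt{h/3},\qquad\kappa=h^{1/4}.$$
Then the assumption of the theorem takes the form
\begin{equation}\label{large}
\kappa^5\geq C_0N,
\end{equation}
where the absolute constant $C_0$ is at our disposal. On the plane $Z=\alpha+iX$,
$X\in\V$, the operator $L$ becomes
\begin{equation}\label{plane}
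-\Delta+\tr\left(3\alpha X^2+iX^3\right)+2N\alpha^3,
\end{equation}
and a dilation of $X$ turns this into $\sqrt{3\alpha}\,H+2N\alpha^3$. By Lemma~1 it is
enough to find a metric for (\ref{plane}).

We write $q(k)=q_0(k)=\frac3{20}k^5-\kappa^4k$. Every $Z\in\overline\Omega$ has the form
$Z=A^2/2+iY$ with $A,Y\in\V$, $A\geq0$, and we set
$$\Phi(Z)=\tr\left(q(A)-AY^2\right).$$
Let $\A$ be the class of functions $f$, holomorphic in a neighborhood of
$\overline\Omega$, such that $f$ and each of its derivatives is
\begin{equation}\label{class}
O\left(\exp\left(\Phi(Z)/2-\epsilon|Z|^2\right)\right),\qquad Z\in\overline\Omega,
\end{equation}
with some $\epsilon>0$. This class is invariant under $L$.
\vspace{.1in}

{\em An invariant form.} Consider the curve in the $k$-plane which consists of the ray
$[-\kappa,+\infty)$ and the arc of a hyperbola
$$\gamma_1=\left\{-\sqrt{\kappa^2+i\tau}:\tau\geq0\right\}.$$
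We parametrize it by arc length, $k=\gamma(s)$, so that $\gamma(s)=s$ for
$s\geq-\kappa$. We need two inequalities:
\begin{equation}\label{q1}
q(k)\leq0\quad\mbox{for}\quad0\leq k\leq\kappa\sqrt{3/2},\qquad\quad
\Rea q(k)\geq\kappa^4|k|/2\quad\mbox{for}\quad k\in\gamma_1.
\end{equation}
The first one is evident. For the second, put $p=\sqrt{\kappa^2+i\tau}$. Then
$0\leq\arg p<\pi/4$ and $|p|\geq\kappa$. Also
$(d/d\tau)\Rea p^5=-\frac52\Ima p^3\leq0$, so $\Rea p^5\leq\kappa^5$. Hence
$\Rea q(-p)\geq\kappa^4|p|/\sqrt2-\frac3{20}\kappa^5\geq\kappa^4|p|/2$.

Applying $\gamma$ to matrices we obtain a proper Lipschitz map $X\mapsto\gamma(X)$ of $\V$
into $\V+i\V$. Its image $\Gamma$ consists of normal matrices $K$ with
$\Rea K^2\geq0$. For $f_1,f_2\in\A$ we define
\begin{equation}\label{Q}
Q(f_1,f_2)=\int_\Gamma\int_\V f_1(Z)\,\overline{f_2(W^*)}\;
e^{\tr(KY^2-q(K))}\,dY\,dK,
\end{equation}
where $Z=K^2/2+iY$, $W=K^2/2-iY$, and $dK$ is the holomorphic volume form. Here
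$D=2iY$, so the exponential factor is $e^{-S_0}$.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em The integral (\ref{Q}) converges absolutely, and
$Q(Lf_1,f_2)=Q(f_1,Lf_2)$.}
\vspace{.1in}

{\em Proof of Lemma 2.} Put $A=(\Rea K^2)^{1/2}$ and $B=\frac12\Ima K^2$. Then
$Z=A^2/2+i(Y+B)$ and $W^*=A^2/2+i(Y-B)$, so
$$\frac12\left(\Phi(Z)+\Phi(W^*)\right)=\tr\left(q(A)-AY^2-AB^2\right)
\leq\tr\left(q(A)-AY^2\right).$$
On the other hand $\Rea K\leq A$, and $\Rea\tr q(K)\geq\tr q(A)$ by (\ref{q1}), since $q$
is odd. Therefore
$$\frac12\left(\Phi(Z)+\Phi(W^*)\right)+\Rea\tr\left(KY^2-q(K)\right)\leq0.$$
By (\ref{class}), the integrand in (\ref{Q}) is $O(\exp(-\epsilon|Z|^2-\epsilon|W|^2))$.
The same is true when $f_1,f_2$ are replaced by their derivatives.

The function $F=f_1(Z)\overline{f_2(W^*)}$ is holomorphic in $(Z,W)$, and thus in $(K,D)$.
Identities (\ref{gD}) and (\ref{gK}) hold for every square root $K$ of $T$, and they give
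\begin{align*}
4e^{-S_0}\nabla_D\cdot\nabla_TF
&=\dv_D\left(4e^{-S_0}\nabla_TF\right)+e^{-S_0}D\cdot\nabla_KF\\
&=\dv_D\left(4e^{-S_0}\nabla_TF\right)+\dv_K\left(e^{-S_0}FD\right)\\
&\qquad+e^{-S_0}F\left(\tr V(Z)-\tr V(W)\right).
\end{align*}
So $e^{-S_0}(L_Z-L_W)F\,dD\,dK$ is an exact holomorphic form, whose primitive decreases
exponentially on $\Gamma\times i\V$. Its integral is zero by Stokes' theorem. As $L$ has
real coefficients, $L_WF=f_1(Z)\overline{(Lf_2)(W^*)}$, and Lemma~2 follows.
\vspace{.1in}

{\em Positivity of the form.} The part of $\Gamma$ where no eigenvalue of $K$ lies on
$\gamma_1$ consists of matrices $K\in\V$. Its contribution to $Q(f,f)$ is
$$M(f)=\int_{K>-\kappa}\nu(K)e^{-\tr q(K)}dK,\qquad
\nu(K)=\int_\V\left|f(K^2/2+iY)\right|^2e^{\tr KY^2}dY,$$
and $M(f)>0$ unless $f=0$ in $\Omega$.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em If $C_0$ in (\ref{large}) is large enough, then
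$|Q(f,f)-M(f)|\leq M(f)/2$ for all $f\in\A$.}
\vspace{.1in}

{\em Proof of Lemma 3.} In this proof $C$ denotes absolute constants. Write
$K=U\diag(k_1,\ldots,k_N)U^*$, with $U$ orthogonal or unitary. The differential of
$X\mapsto\gamma(X)$ multiplies the matrix entries, in an eigenbasis of $X$, by the divided
differences of $\gamma$. So Weyl's integration formula gives on $\Gamma$
$$|dK|=\D(k)\,|dk_1|\ldots|dk_N|\,dU,\qquad\D(k)=\prod_{i<j}|k_i-k_j|^\beta,$$
where $dU$ is a Haar measure, $\beta=1$ for real and $\beta=2$ for complex matrices.

Let $1\leq r\leq N$, and let $I_r$ be the integral of the absolute value of the integrand of
$Q(f,f)$ over the set where $k_1,\ldots,k_r\in\gamma_1$ and
$k_{r+1},\ldots,k_N>-\kappa$. Then
\begin{equation}\label{sum}
|Q(f,f)-M(f)|\leq\sum_{r=1}^N\binom Nr I_r.
\end{equation}
We estimate $I_r$ by moving the first $r$ eigenvalues to the positive ray.

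Fix $U$ and $k$, and write all matrices in the eigenbasis of $K$. We have
$|f(Z)f(W^*)|\leq(|f(Z)|^2+|f(W^*)|^2)/2$. We treat the term with $Z$; the other one
differs only by the replacement of $K^2$ by $K^{*2}$.
Let $\zeta_1,\ldots,\zeta_r$ be independent random variables, uniformly distributed in
the disc $|\zeta|\leq\kappa^2/4$. Since $\Rea k_i^2=\kappa^2$ for $i\leq r$, we have
$$Z':=Z+\diag(\zeta_1,\ldots,\zeta_r,0,\ldots,0)=K'^2/2+iY',$$
where $K'=\diag(k_1',\ldots,k_N')$,
$$k_i'=\sqrt{\kappa^2+2\Rea\zeta_i}\quad\mbox{for}\quad i\leq r,\qquad
k_j'=k_j\quad\mbox{for}\quad j>r.$$
The matrix $Y'$ is a translate of $Y$ in which only the first $r$ diagonal entries are
changed. As $\Rea k_i<0<k_i'$ for $i\leq r$, it follows that
\begin{equation}\label{gauss}
\Rea\tr KY^2\leq\sum_{i>r}k_i\sum_j|Y_{ij}|^2\leq\tr K'Y'^2.
\end{equation}
The function $\log|f|$ is plurisubharmonic, so $\log|f(Z)|\leq\E\log|f(Z')|$, where $\E$
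is the expectation. By Jensen's inequality,
\begin{equation}\label{jensen}
|f(Z)|^2\leq\exp\left(-\E\log\D(k')\right)\,\E\left(|f(Z')|^2\D(k')\right).
\end{equation}

For $i\leq r$ the variable $k_i'$ takes values in $[\kappa/\sqrt2,\kappa\sqrt{3/2}]$ and has
density at most $C/\kappa$. Hence
$$\E\log|k_i'-x|\geq\log\max\{\kappa,|x|\}-C\quad\mbox{for all real }x.$$
On the other hand $|k_i|\geq\kappa$ for $i\leq r$, so
$$|k_i-k_j|\leq\frac{2|k_i|}{\kappa}\max\{\kappa,|k_j|\}\quad(i\leq r<j),\qquad
|k_i-k_j|\leq\frac{2|k_i||k_j|}{\kappa}\quad(i,j\leq r).$$
The factors with $i,j>r$ are the same in $\D(k)$ and $\D(k')$. We conclude that
\begin{equation}\label{vdm}
\D(k)\exp\left(-\E\log\D(k')\right)\leq\prod_{i=1}^r\left(C|k_i|/\kappa\right)^{2N}.
\end{equation}
Combining (\ref{gauss}), (\ref{jensen}), (\ref{vdm}) and integrating in $Y$, we obtain
$$\D(k)\int_\V|f(Z)|^2e^{\Rea\tr KY^2}dY\leq
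\prod_{i=1}^r\left(C|k_i|/\kappa\right)^{2N}\,\E\left(\nu(K')\D(k')\right).$$
The last expectation does not depend on $k_1,\ldots,k_r$. We bound the densities of
$k'_1,\ldots,k'_r$ by $C/\kappa$, and insert the factors $e^{-q(k_i')}$, which are at least
$1$ by (\ref{q1}). Then we multiply by $e^{-\Rea\tr q(K)}$ and integrate in $k$ and $U$.
The result is
$$I_r\leq\eta^rM(f),\qquad
\eta=\frac C\kappa\int_{\gamma_1}\left(C|k|/\kappa\right)^{2N}e^{-\Rea q(k)}|dk|.$$
The curve $\gamma_1/\kappa$ does not depend on $\kappa$, and $|v|\geq1$ on it. By (\ref{q1})
and (\ref{large}),
$$\eta\leq C\int_{\gamma_1/\kappa}e^{(2CN-\kappa^5/2)|v|}|dv|
\leq Ce^{-C_0N/4}\leq\frac1{4N},$$
when $C_0$ is large. So the sum in (\ref{sum}) is at most $(e^{1/4}-1)M(f)$, which proves
Lemma~3.
\vspace{.1in}

{\em Passing from $L^2(\V)$ to the class $\A$.} For $u\geq1$ and $\psi\in L^2(\V)$ we put
$$(F_u\psi)(Z)=\int_\V G_u(Z,\alpha+iX)\psi(X)dX.$$

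\noindent
{\bf Lemma 4.} {\em The operator $F_u$ maps $L^2(\V)$ to $\A$, with bounds
(\ref{class}) proportional to $\|\psi\|$. If $F_u\psi=0$ for all integers $u\geq1$, then $\psi=0$.}
\vspace{.1in}

{\em Proof of Lemma 4.} Here the constants may depend on $N,h$ and $u$. Let
$W=\alpha+iX$, $Z_1=Z+u/2$ and $W_1=W+u/2$. For $Z_1\in\Omega$, the eigenvalues of $K$ have
real parts at least $\sqrt{1/2}$, so $1/J(K)$ is bounded. By (\ref{S}),
$$S_u=P(Z_1,W_1)+O\left((1+|Z|+|X|)^{3/2}\right).$$
We apply (\ref{dia}) to $Z_1$ and $W_1$. First,
$$P(W_1,W_1^*)={\rm const}-\sqrt{2\alpha+u}\,|X|^2\leq C-|X|^2.$$
Second, $(\sigma(Z_1)-\sigma(W_1))^2\geq|Z|^{5/2}/C$ when $|Z|\geq C(1+|X|)$, by Theorem~3(c).
Considering this case and the opposite one separately, we get
\begin{equation}\label{Gu}
|G_u(Z,W)|\leq C\exp\left(P(Z_1,Z_1^*)/2-\epsilon|Z|^2-\epsilon|X|^2\right)
\end{equation}
with some $\epsilon>0$. Thus $F_u\psi$ is holomorphic for $\Rea Z>-u/2$. Finally, for
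$Z=A^2/2+iY\in\overline\Omega$,
$$P(Z_1,Z_1^*)=\tr\left(\frac3{20}(A^2+u)^{5/2}-(A^2+u)^{1/2}Y^2\right)
\leq\Phi(Z)+C\left(1+|Z|^{3/2}\right).$$
With (\ref{Gu}) this gives (\ref{class}) for $F_u\psi$. In the region $Z_1\in\Omega$ the
functions $S_u$ and $1/J$ grow at most polynomially in $Z$ and $X$. By Cauchy's estimates, the
same is true for their derivatives when $Z\in\overline\Omega$. So (\ref{class}) also holds
for the derivatives of $F_u\psi$.

To prove the last statement we show that, after normalization, $F_u$ tends to the identity
on the plane $Z=\alpha+iX'$ as $u\to\infty$. On this plane
$$K=\left(k_0^2+i(X+X')\right)^{1/2},\qquad k_0=\sqrt{2\alpha+u},\qquad D=i(X'-X).$$
The matrix $K$ is normal, and its eigenvalues $k=\sqrt{k_0^2+is}$, $s\in\R$, satisfy
$\Rea k\geq k_0$. Moreover,
$$\frac{d}{ds}q_u(k)=\frac i{2k}V'\left(\alpha+\frac{is}2\right)
=-\frac{3\alpha s}{2k}-\frac{3is^2}{8k}.$$
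The real part of this expression has the sign of $-s$. So $\Rea q_u(k)\leq q_u(k_0)$, and
$q_u(k)-q_u(k_0)=O(1/k_0)$ as $u\to\infty$ for bounded $s$. It follows that the absolute value of the kernel
$$(2k_0)^n\,e^{-Nq_u(k_0)}\,(k_0/4\pi)^{n/2}\,G_u$$
does not exceed the Gaussian probability density
$(k_0/4\pi)^{n/2}e^{-k_0|X-X'|^2/4}$, and that the ratio of the kernel to this density tends to $1$
uniformly for bounded $X,X'$. Hence the operators with these kernels are contractions in $L^2(\V)$
which converge to the identity on $C_0^\infty$, and therefore strongly. This proves Lemma~4.
\vspace{.1in}

Now we finish the proof of Theorem~2. By Theorem~3(a) and integration by parts,
$LF_u\varphi=F_uL\varphi$ for $\varphi\in C_0^\infty(\V)$, where $L$ on the right is the
operator (\ref{plane}). By Lemmas 2 and 4, the formula
$$2(\Theta_u\varphi,\psi)=Q(F_u\varphi,F_u\psi)+\overline{Q(F_u\psi,F_u\varphi)}$$
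defines a bounded self-adjoint operator $\Theta_u$ in $L^2(\V)$, which satisfies
(\ref{metric}) for the operator (\ref{plane}). By Lemma~3,
$$(\Theta_u\psi,\psi)\geq M(F_u\psi)/2.$$
By the last statement of Lemma~4, for $\psi\neq0$ the right hand side is positive for some
integer $u$. Therefore
$$\Theta=\sum_{u=1}^\infty\frac{2^{-u}}{1+\|\Theta_u\|}\,\Theta_u$$
is a metric. The remaining statements follow from Lemma~1, and Theorem~2 is proved.
\vspace{.1in}

\noindent
{\em Remark 2.} The operator (\ref{many}) on Hermitian matrices commutes with the action of
$SU(N)$ by conjugation. On the isotypic component of the symmetric power $S^{lN}\C^N$ it is a
multiple of the Calogero operator
$$\sum_{j=1}^N\left(-\frac{\partial^2}{\partial x_j^2}+x_j^2+igx_j^3\right)
+\sum_{j\neq k}\frac{l(l+1)}{(x_j-x_k)^2},$$
with the Dirichlet condition on the walls $x_j=x_k$; see, for example, \cite{Et} for this
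reduction. So for $g^2N\leq c$ these operators have real spectrum for all $l=0,1,2,\ldots$,
however strong the repulsion.
\vspace{.1in}

\noindent
{\em Remark 3.} Condition (\ref{large}) was used only in Lemma~3. For $l=0$ in Remark~2, the
spectrum consists of sums of eigenvalues of a one-dimensional operator, and it is real for all
$g$. We expect that (\ref{many}) has real spectrum for every real $g$, and that the same is true
for the homogeneous potential $i\tr X^3$. For $N\geq2$ we have not proved this.

\begin{thebibliography}{99}
\bibitem{BB} C. Bender and S. Boettcher, Real spectra in non-Hermitian Hamiltonians having PT
symmetry, Phys. Rev. Lett. 80 (1998) 5243--5246.
\bibitem{BBJ} C. Bender, D. Brody and H. Jones, Scalar quantum field theory with a complex cubic
interaction, Phys. Rev. Lett. 93 (2004) 251601.
\bibitem{BDMS} C. Bender, G. Dunne, P. Meisinger and M. \c{S}im\c{s}ek, Quantum complex
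H\'enon--Heiles potentials, Phys. Lett. A 281 (2001) 311--316.
\bibitem{BW} C. Bender and D. Weir, PT phase transition in multidimensional quantum systems,
J. Phys. A 45 (2012) 425303.
\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber, Planar diagrams,
Comm. Math. Phys. 59 (1978) 35--51.
\bibitem{BG} V. Buslaev and V. Grecchi, Equivalence of unstable anharmonic oscillators and double
wells, J. Phys. A 26 (1993) 5541--5549.
\bibitem{CGS} E. Caliceti, S. Graffi and J. Sj\"ostrand, Spectra of PT-symmetric operators and
perturbation theory, J. Phys. A 38 (2005) 185--193.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe ansatz equations,
and reality properties in PT-symmetric quantum mechanics, J. Phys. A 34 (2001) 5679--5704.
\bibitem{EE} D. Edmunds and W. Evans, Spectral theory and differential operators,
Oxford University Press, 1987.
\bibitem{EG} A. Eremenko and A. Gabrielov, PT-symmetric eigenvalues for homogeneous potentials,
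J. Math. Phys. 59 (2018) 053503.
\bibitem{Et} P. Etingof, Calogero--Moser systems and representation theory,
European Math. Soc., Z\"urich, 2007.
\bibitem{HKR} A. Hone, V. Kuznetsov and O. Ragnisco, B\"acklund transformations for many-body
systems related to KdV, J. Phys. A 32 (1999) L299--L306.
\bibitem{Kato} T. Kato, On some Schr\"odinger operators with a singular complex potential,
Ann. Scuola Norm. Sup. Pisa (4) 5 (1978) 105--114.
\bibitem{KS} A. Kazakov and S. Slavyanov, Integral relations for Heun-class special functions,
Theoret. and Math. Phys. 107 (1996) 733--739.
\bibitem{KO} M. Kontsevich and A. Odesskii, Multiplication kernels,
Lett. Math. Phys. 111 (2021) 152.
\bibitem{Lax} P. Lax, Symmetrizable linear transformations,
Comm. Pure Appl. Math. 7 (1954) 633--647.
\bibitem{MO} P. Meisinger and M. Ogilvie, PT-symmetric matrix quantum mechanics,
arXiv:hep-th/0701207.
\bibitem{Mo} A. Mostafazadeh, Differential realization of pseudo-Hermiticity: a quantum mechanical
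analog of Einstein's field equation, J. Math. Phys. 47 (2006) 072103.
\bibitem{PG} V. Pasquier and M. Gaudin, The periodic Toda chain and a matrix generalization of the
Bessel function recursion relations, J. Phys. A 25 (1992) 5243--5252.
\bibitem{Ramond} T. Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum
through cross-ratios, arXiv:2612.06010.
\bibitem{SGH} F. Scholtz, H. Geyer and F. Hahne, Quasi-Hermitian operators in quantum mechanics and
the variational principle, Ann. Physics 213 (1992) 74--101.
\bibitem{Shin} K. Shin, On the reality of the eigenvalues for a class of PT-symmetric oscillators,
Comm. Math. Phys. 229 (2002) 543--564.
\bibitem{SK} P. Siegl and D. Krej\v{c}i\v{r}\'{\i}k, On the metric operator for the imaginary cubic
oscillator, Phys. Rev. D 86 (2012) 121702.
\end{thebibliography}
\end{document}
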